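\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\Exp}{{\rm Exp}\,}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\sign}{sign}

\begin{document}
\title{The continuous Bennett--Carl theorem by counting signs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $1<p<2$ let $X_p$ be the Lorentz space, close to $L^\infty$, in which the
Rademacher functions span $l^p$. Astashkin, Leśnik and Wojciechowski showed by
interpolation that the inclusion $X_p\subset L^p$ is $(q,1)$-absolutely summing
whenever $p<q<2$. We derive their theorem from the definition of $X_p$ by
counting sign vectors and computing one integral. A separate elementary argument
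settles the case $q=p$, which they conjectured, and gives the corresponding
result for a critical Sobolev embedding.
\end{abstract}

\maketitle

\section{Introduction}

Inclusion maps are among the basic examples in the theory of absolutely summing
operators, founded by Grothendieck and Pietsch (see \cite{DJT95}). Bennett
\cite{Be73} and Carl \cite{Ca74} found the summability type of inclusions between
the spaces $l^p$. In particular, $l^p\subset l^2$ is $(p,1)$-summing for
$1\le p\le 2$. Their theorem has since been carried over to symmetric sequence
spaces \cite{DMM02}.

A version for function spaces was proposed by Astashkin, Leśnik and Wojciechowski
\cite{ALW25}. They replace $l^p$ by a Lorentz space $X_p$ in which the Rademacher
functions span $l^p$ (see \cite{RS75,As20}), and $l^2$ by $L^p$, in which these
functions span $l^2$. Our first aim is a simpler proof of their main result.

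\begin{Theorem}[{\cite[Theorem 1.1]{ALW25}}]\label{main}
If $1<p<q<2$, then the inclusion $X_p\subset L^p$ is $(q,1)$-absolutely summing.
\end{Theorem}

The only earlier proof we know is the one in \cite{ALW25}. It uses the description
of the Rademacher subspace of $X_q$, real interpolation formulas for $X_p$ and for
exponential Orlicz spaces, and a bound for the transposition operator on mixed
norm spaces. That bound rests in turn on the Calder\'on--Lozanovski\u{\i}
construction and a theorem of Bukhvalov.

We keep two ideas from \cite{ALW25}: only the exponential integrability of
functions in $X_p$ should be used, and the signs should change places with the
variable of integration. None of the tools just listed is needed, however. Given
$f_1,\dots,f_n$, we sort the numbers $|f_i(t)|$ at each point $t$ and estimate the
$k$-th largest one separately for each $k$. For this it suffices to observe that
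$k$ terms of a signed sum can be aligned at the cost of a factor $2^{-k}$ in
probability. This observation is standard. It is the easy part of the lower tail
estimates for Rademacher sums (cf.\ \cite{MS90}), and a related count of sign
patterns is used for inclusions into $L^1$ in \cite[Lemma 4.2]{ALW25}.

Our second aim is to reach the exponent suggested by the Bennett--Carl theorem,
and so to prove \cite[Conjecture 3.4]{ALW25}.

\begin{Theorem}\label{endpoint}
If $1<p<2$, then the inclusion $X_p\subset L^p$ is $(p,1)$-absolutely summing.
\end{Theorem}

Section \ref{short} contains the whole proof of Theorem \ref{main}. Theorem
\ref{endpoint} is proved in Section \ref{limit}. Neither proof depends on the
other. The last section applies Theorem \ref{endpoint} to Sobolev spaces.

\section{Notation and definitions}

\subsection{The spaces $X_p$}
Functions are real-valued and measurable on $I=[0,1]$. We write $\|\cdot\|_p$ for
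the norm of $L^p=L^p(I)$ and put $p'=p/(p-1)$. The Lebesgue measure of the set
$\{|g|>\lambda\}$ is denoted by $d_g(\lambda)$, and the nonincreasing
rearrangement of $|g|$ by $g^*$. As in \cite{ALW25}, for $1<p<2$ the space $X_p$
consists of all $g$ for which
\[
\|g\|_{X_p}=\Big(\int_0^1 g^*(s)^p\,dW(s)\Big)^{1/p}<\infty,
\]
where $W(s)=\ln^{1-p}(e/s)$ and $W(0)=0$. Strictly speaking, this expression is
only equivalent to a norm, which has no effect on summability.

\subsection{Absolutely summing operators}
An operator $T:X\to Y$ between real Banach spaces is {\it $(q,1)$-absolutely
summing} if, with a constant $C$ independent of $n$ and of $f_1,\dots,f_n\in X$,
\[
\Big(\sum_{i=1}^n\|Tf_i\|_Y^q\Big)^{1/q}
\le C\sup_{x^*\in B_{X^*}}\sum_{i=1}^n|\langle x^*,f_i\rangle|
=C\max_{\epsilon_i=\pm1}\Big\|\sum_{i=1}^n\epsilon_if_i\Big\|_X.
\]
By homogeneity, it is enough to bound the left-hand side when the maximum on the
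right is at most $1$.

\subsection{Signed sums and pointwise ordering}
Given functions $f_1,\dots,f_n$, we write
\[
F_\epsilon=\sum_{i=1}^n\epsilon_if_i,\qquad \epsilon\in\{-1,1\}^n.
\]
Let $a_1(t)\ge\dots\ge a_n(t)$ be the numbers $|f_1(t)|,\dots,|f_n(t)|$ in
nonincreasing order, with ties resolved in favour of the smaller index. Let
$A_k(t)\subset\{1,\dots,n\}$ consist of the indices that take the first $k$
places. These objects depend measurably on $t$.

\section{Inclusion of $X_p$ into $L^p$ for $q>p$}\label{short}

We first compare the distribution of $a_k$ with those of the signed sums.

\begin{Lemma}\label{count}
For $1\le k\le n$ and $\lambda>0$,
\[
d_{ka_k}(\lambda)\le 2^k\max_\epsilon d_{F_\epsilon}(\lambda).
\]
\end{Lemma}

\begin{proof}
Fix $t$ and choose the signs $\epsilon_i$, $i\notin A_k(t)$, in any of the
$2^{n-k}$ possible ways. The other $k$ signs can then be chosen so that
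\[
|F_\epsilon(t)|=\Big|\sum_{i\notin A_k(t)}\epsilon_if_i(t)\Big|
+\sum_{i\in A_k(t)}|f_i(t)|\ge ka_k(t).
\]
Hence
$2^{n-k}\chi_{\{ka_k>\lambda\}}\le\sum_\epsilon\chi_{\{|F_\epsilon|>\lambda\}}$,
and it remains to integrate over $I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $\|F_\epsilon\|_{X_p}\le1$ for all $\epsilon$. Since
$F_\epsilon^*\ge\lambda$ on $(0,d_{F_\epsilon}(\lambda))$, we have
$\lambda^pW(d_{F_\epsilon}(\lambda))\le1$, that is,
\begin{equation}\label{tail}
d_{F_\epsilon}(\lambda)\le e^{1-\lambda^{p'}},\qquad\lambda>0.
\end{equation}
By Lemma \ref{count},
\begin{equation}\label{moment}
\|ka_k\|_{p'}^{p'}=\int_0^\infty d_{ka_k}(s^{1/p'})\,ds
\le\int_0^\infty\min\{1,e^{k+1-s}\}\,ds=k+2\le3k.
\end{equation}
Thus $\|a_k\|_{p'}\le3^{1/p'}k^{-1/p}$. As $p<q<2<p'$, we conclude that
\[
\sum_{i=1}^n\|f_i\|_p^q\le\sum_{i=1}^n\|f_i\|_q^q=\sum_{k=1}^n\|a_k\|_q^q
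\le3\sum_{k=1}^\infty k^{-q/p}\le\frac{3q}{q-p}.\qedhere
\]
\end{proof}

The last line shows that the target $L^p$ may even be replaced by $L^q$.

\begin{Remark}
The same computation covers the Orlicz space results
\cite[Theorem 1.2 and Corollary 4.4]{ALW25}. Let $1\le p<q<2$ and let every
$F_\epsilon$ lie in the unit ball of $\Exp L^{q'}$, which means that
$\int_I\exp(|F_\epsilon|^{q'})\le2$. By Chebyshev's inequality, \eqref{tail} holds
with $q'$ in place of $p'$, and hence so does \eqref{moment}. If the functions are
numbered so that $\|f_1\|_p\ge\dots\ge\|f_n\|_p$, then
\[
j\|f_j\|_p^p\le\sum_{i\le j}\|f_i\|_p^p\le\sum_{k\le j}\|a_k\|_p^p
\le3\sum_{k\le j}k^{-p/q}\le\frac{3q}{q-p}\,j^{1-p/q}.
\]
So $j^{1/q}\|f_j\|_p$ is bounded by a constant depending only on $p$ and $q$. In
other words, $\Exp L^{q'}\subset L^p$ is $(l^{q,\infty},1)$-summing.
\end{Remark}

\section{The limiting case $q=p$}\label{limit}

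The maximum in Lemma \ref{count} may be attained by different signs at different
levels. To use the full norm of $X_p$, rather than just \eqref{tail}, we need one
choice of signs that serves all levels. We make this choice at random. Put
\[
K=\{1,3,9,\dots\}\cap[1,n].
\]
The next lemma produces a signed sum that is large at each of several random
points $t_k$, although its signs depend only weakly on any one of these points.
The signs are drawn from a Riesz product. The proof of (ii) borrows a change of
measure familiar from differential privacy and adaptive data analysis
(cf.\ \cite{DFH15}).

\begin{Lemma}\label{random}
Let $1<p<2$ and $f_1,\dots,f_n\in L^p$. There are a random vector
$\xi\in\{-1,1\}^n$ and random points $t_k\in I$, $k\in K$, such that for every
$k\in K$:
\begin{itemize}
\item[(i)] $\E|F_\xi(t_k)|^p\ge(k/4)^p\|a_k\|_p^p$;
\item[(ii)] $\E h_\xi(t_k)\le3^k\max_\epsilon\|h_\epsilon\|_1$ for any nonnegative
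functions $h_\epsilon\in L^1$, $\epsilon\in\{-1,1\}^n$.
\end{itemize}
\end{Lemma}

\begin{proof}
Let $t_k\in I$ and $\delta_k\in\{-1,1\}$, $k\in K$, be uniformly distributed and
all independent. The sets
\[
B_k=A_k(t_k)\setminus\bigcup_{l\in K,\ l<k}A_l(t_l),\qquad k\in K,
\]
are disjoint. Since $\sum_{l\in K,\,l<k}l=(k-1)/2$, the set $B_k$ has at least
$k/2$ elements. Define $x\in\{-1,0,1\}^n$ by
\[
x_i=\delta_k\sign f_i(t_k)\ \text{ if }i\in B_k,\qquad
x_i=0\ \text{ if }i\notin\bigcup_{k\in K}B_k.
\]
Given all the $t_k$ and $\delta_k$, draw $\xi$ from the distribution
\[
\mu_x(\epsilon)=2^{-n}\prod_{i=1}^n\Big(1+\frac{x_i\epsilon_i}{2}\Big),
\qquad\epsilon\in\{-1,1\}^n,
\]
so that $\xi_i$ has conditional mean $x_i/2$.

(i) Let $\E'$ denote expectation conditional on all the points $t_l$. These points
determine the sets $B_l$, and $\E'(\delta_k\delta_l)=0$ for $l\ne k$. So
$\E'(\delta_k\xi_i)$ equals $\frac12\sign f_i(t_k)$ for $i\in B_k$ and vanishes for
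the other $i$. Consequently,
\[
\E'|F_\xi(t_k)|\ge\E'\big(\delta_kF_\xi(t_k)\big)
=\frac12\sum_{i\in B_k}|f_i(t_k)|\ge\frac k4\,a_k(t_k).
\]
Taking $p$-th powers and expectations, we get (i) by Jensen's inequality.

(ii) Construct a vector $y$ in the same way as $x$, from the same points and
signs, but with $K\setminus\{k\}$ in place of $K$. Then $y$ is independent of
$t_k$. The coordinate $x_i$ is set by the smallest $l\in K$ with $i\in A_l(t_l)$,
if there is one, so $x_i=y_i$ for $i\notin A_k(t_k)$. Thus the products defining
$\mu_x$ and $\mu_y$ differ in at most $k$ factors. All factors lie in
$[\frac12,\frac32]$, whence $\mu_x\le3^k\mu_y$. Therefore
\[
\E h_\xi(t_k)=\sum_\epsilon\E\big(\mu_x(\epsilon)h_\epsilon(t_k)\big)
\le3^k\sum_\epsilon\big(\E\mu_y(\epsilon)\big)\|h_\epsilon\|_1
\le3^k\max_\epsilon\|h_\epsilon\|_1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{endpoint}]
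Suppose that $\|F_\epsilon\|_{X_p}\le1$ for all $\epsilon$. Then
$F_\epsilon^*(s)^p\le1/W(s)\le\ln(e/s)$ for $0<s\le1$. Put $u_j=e^{1-3j}$ for
$j\ge1$. Fix $k\in K$ and let
\[
h_\epsilon=\max\big\{|F_\epsilon|^p-F_\epsilon^*(u_k)^p,\,0\big\}.
\]
Since $3k+1\le4^k$, we have
\[
3^k\|h_\epsilon\|_1\le3^k\int_0^{u_k}\ln(e/s)\,ds=3^k(3k+1)e^{1-3k}
\le e\,(12/e^3)^k<2.
\]
As $|F_\epsilon|^p\le F_\epsilon^*(u_k)^p+h_\epsilon$, the two parts of Lemma
\ref{random} give
\begin{equation}\label{level}
(k/4)^p\|a_k\|_p^p\le\E|F_\xi(t_k)|^p\le\E\big(F_\xi^*(u_k)^p+2\big).
\end{equation}
The intervals $(u_{3k},u_k]$, $k\in K$, are disjoint, and
\[
W(u_k)-W(u_{3k})=c_pk^{1-p},\qquad\text{where }c_p=3^{1-p}-9^{1-p}>0.
\]
Multiply \eqref{level} by this quantity and sum over $k\in K$. The vector $\xi$ is
the same for all $k$, the function $F_\xi^*$ is nonincreasing, and $W(1)=1$. Hence
\[
\frac{c_p}{4^p}\sum_{k\in K}k\|a_k\|_p^p
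\le\E\int_0^1\big(F_\xi^*(s)^p+2\big)\,dW(s)\le3.
\]
Finally, $a_j\le a_k$ for $k\le j<3k$, so
\[
\sum_{i=1}^n\|f_i\|_p^p=\sum_{j=1}^n\|a_j\|_p^p
\le2\sum_{k\in K}k\|a_k\|_p^p\le\frac{6\cdot4^p}{c_p}.\qedhere
\]
\end{proof}

\begin{Remark}
The exponent cannot be lowered. As in \cite[Example 3.5]{ALW25}, take the
indicators $f_i$ of $n$ disjoint intervals of length $1/n$. Then
$\|F_\epsilon\|_{X_p}=1$ for all $\epsilon$, while
$(\sum_i\|f_i\|_p^q)^{1/q}=n^{1/q-1/p}$. So $X_p\subset L^p$ is $(q,1)$-summing
exactly when $q\ge p$.
\end{Remark}

\section{An application to Sobolev embeddings}

Let $m$ and $N$ be positive integers with $m<N<2m$, and put $p=N/m$. Denote by
$W^{m,p}(I^N)$ the space of functions on the cube whose weak derivatives of order
at most $m$ belong to $L^p$. The limiting Sobolev inequality of Hansson
\cite{Ha79} and Brezis--Wainger \cite{BW80} states that
\[
\int_0^1\Big(\frac{g^*(s)}{\ln(e/s)}\Big)^p\,\frac{ds}{s}
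\le C_{m,N}\|g\|_{W^{m,p}(I^N)}^p,\qquad g\in W^{m,p}(I^N).
\]
The left-hand side equals $\|g\|_{X_p(I^N)}^p/(p-1)$. The resulting factorization
was used in \cite[Theorem 5.1]{ALW25}. Together with Theorem \ref{endpoint} it
gives \cite[Conjecture 5.2]{ALW25}.

\begin{Theorem}
For $m<N<2m$ and $p=N/m$, the embedding $W^{m,p}(I^N)\subset L^p(I^N)$ is
$(p,1)$-absolutely summing.
\end{Theorem}

\begin{proof}
The embedding is the composition of the bounded inclusion
$W^{m,p}(I^N)\subset X_p(I^N)$ with $X_p(I^N)\subset L^p(I^N)$. The latter is
$(p,1)$-summing by Theorem \ref{endpoint}, because $I^N$ and $I$ are isomorphic as
measure spaces.
\end{proof}

\begin{thebibliography}{99}

\bibitem{As20} S.~V. Astashkin, {\it The Rademacher System in Function Spaces},
Birkh\"auser, Cham, 2020.

\bibitem{ALW25} S.~V. Astashkin, K. Leśnik and M. Wojciechowski, {\it Looking for a
continuous version of Bennett--Carl theorem}, arXiv:2502.07041 (2025).

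\bibitem{Be73} G. Bennett, {\it Inclusion mappings between $l^p$ spaces},
J. Funct. Anal. {\bf 13} (1973), 20--27.

\bibitem{BW80} H. Brezis and S. Wainger, {\it A note on limiting cases of Sobolev
embeddings and convolution inequalities}, Comm. Partial Differential Equations
{\bf 5} (1980), 773--789.

\bibitem{Ca74} B. Carl, {\it Absolut-$(p,1)$-summierende identische Operatoren von
$l_u$ in $l_v$}, Math. Nachr. {\bf 63} (1974), 353--360.

\bibitem{DMM02} A. Defant, M. Mastyło and C. Michels, {\it Summing inclusion maps
between symmetric sequence spaces}, Trans. Amer. Math. Soc. {\bf 354} (2002),
4473--4492.

\bibitem{DJT95} J. Diestel, H. Jarchow and A. Tonge, {\it Absolutely Summing
Operators}, Cambridge University Press, Cambridge, 1995.

\bibitem{DFH15} C. Dwork, V. Feldman, M. Hardt, T. Pitassi, O. Reingold and A. Roth,
{\it Generalization in adaptive data analysis and holdout reuse}, Advances in
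Neural Information Processing Systems {\bf 28} (2015).

\bibitem{Ha79} K. Hansson, {\it Imbedding theorems of Sobolev type in potential
theory}, Math. Scand. {\bf 45} (1979), 77--102.

\bibitem{MS90} S.~J. Montgomery-Smith, {\it The distribution of Rademacher sums},
Proc. Amer. Math. Soc. {\bf 109} (1990), 517--522.

\bibitem{RS75} V.~A. Rodin and E.~M. Semyonov, {\it Rademacher series in symmetric
spaces}, Anal. Math. {\bf 1} (1975), 207--222.

\end{thebibliography}

\end{document}
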